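\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\hX}{\widehat X}
\newcommand{\tL}{\widetilde L}

\begin{document}
\title[CscK metrics on weighted blow-ups]{A short proof of the existence of constant scalar curvature K\"ahler metrics on weighted blow-ups of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Najafpour's theorem on constant scalar curvature K\"ahler metrics on the weighted blow-up of an orbifold along a singular stratum of codimension $k>2$. It uses a single approximate solution with a fixed cut-off, and an elementary Liouville theorem.
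\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi \cite{Cal} asked which K\"ahler classes contain a canonical metric, such as a constant scalar curvature K\"ahler (cscK) metric. Many of the known examples come from gluing. Arezzo and Pacard \cite{AP} showed that, in the absence of holomorphic vector fields, a cscK metric survives blowing up points, and also resolving isolated quotient singularities that have a scalar-flat asymptotically locally Euclidean (ALE) model. Apostolov and Rollin \cite{AR} constructed such models on non-compact weighted projective spaces, and introduced the singularities of type $\mathcal I$, which can be resolved by repeated weighted blow-ups. Centres of positive dimension were treated by Seyyedali and Sz\'ekelyhidi, whose work contains the following statement.

\begin{thmx}[\cite{SS}]
If a compact cscK manifold $(X,\omega_X)$ has no non-zero holomorphic vector field, then its blow-up along a submanifold of codimension $k>2$ has a cscK metric in the class $[\omega_X]-\eps^2[E]$ for all small $\eps>0$.
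\end{thmx}

Najafpour obtained the analogue for orbifolds. The purpose of this paper is to give a simpler proof of it.

\begin{thmx}[\cite{Naj}]\label{B}
Let $(X,\omega_X)$ be a compact cscK orbifold with no non-zero holomorphic vector field. Assume that along its singular set $Y$ it is modelled on $\C^{n-k}\times\C^k/\Gamma_{(-w_0,w)}$, where $k>2$ and $\Gamma_{(-w_0,w)}$ is of type $\mathcal I$. Let $\pi:\hX\to X$ be the $(-w_0,w)$-weighted blow-up along $Y$, with exceptional divisor $E$. Then $\pi^*[\omega_X]-\eps^2[E]$ contains a cscK metric for all small $\eps>0$.
\end{thmx}

The space $\hX$ is usually still singular, and the construction can be repeated.

\begin{corx}[\cite{Naj}]\label{C}
Let $X$ be as in Theorem \ref{B}, and let $\hX_l\to\dots\to\hX_1\to X$ be a resolution by successive weighted blow-ups along singular strata. Then $\hX_l$ carries a cscK metric.
\end{corx}

The proof in \cite{Naj} adapts \cite{SS}. It glues on an orbifold with corners at the radius $\eps^{2k/(2k+1)}$, corrects the result by a Green's function whose coefficient comes from a Chern class computation, and estimates the error on four regions. Its linear theory rests on the Fourier transform argument of \cite{SS}. Miao and Yang \cite{MY} have since revisited the construction and the linear estimate of \cite{SS}, for a different problem on blow-ups of manifolds. There is also a variational approach. Boucksom, Jonsson and Trusiani \cite{BJT} show that coercivity of the Mabuchi energy passes to resolutions of Fano type, and cscK metrics then come from the theorem of Chen and Cheng \cite{CC}. That approach is very general, but it relies on pluripotential theory and deep a priori estimates, and it takes the resolution to be a manifold.

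We keep the general scheme of \cite[Chapter 8]{Sze} and \cite{SS}: weighted H\"older spaces, a uniform inverse obtained by contradiction from three limit spaces, and a contraction. Three things are simpler.

\begin{enumerate}
\item \emph{The approximate solution} is given by one formula, \eqref{glue}, with a partition of unity independent of $\eps$. Its behaviour along $E$ is read off from a Taylor expansion in $\eps$. (Smoothness up to $\eps=0$ also underlies the use of corners in \cite{Naj}.)
\item \emph{The error estimate needs no rate of convergence.} In our norm the error only has to be $o(\eps^3)$. At distance at least $R\eps$ from $Y$, the decay of the ALE potential bounds it by $C\eps^3/R$. At distance at most $R\eps$, it is $o(\eps^3)$ because the rescaled metrics converge to a scalar-flat one. There is no gluing radius, Green's function correction or Chern class computation. For blow-ups of points, the Green's function is already avoided in \cite[Chapter 8]{Sze}.
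\item \emph{The Liouville theorem} on the product of $\C^{n-k}$ with the ALE space follows by iterating one integration by parts. The iteration is modelled on the argument of Colding and Minicozzi \cite{CM} for ancient caloric functions.
\end{enumerate}

We use no result of \cite{Naj} or \cite{SS}. Beyond standard K\"ahler geometry and elliptic theory, the only input is the Apostolov--Rollin metric, on which \cite{Naj} also relies.

The paper is organized as follows. In \S2 we recall weighted blow-ups, and in \S3 the facts we need about cscK metrics. The approximate solution is built in \S4, its linearized operator is inverted in \S5, and the equation is solved in \S6. An appendix verifies the properties of the Apostolov--Rollin metric in the exact form we use.

\section{Weighted projective spaces and weighted blow-ups}

Fix integers $k\ge3$, $w_0\ge2$ and $w_1,\dots,w_k\ge1$ with $\gcd(w_0,w_j)=1$. The group $\Gamma=\Gamma_{(-w_0,w)}$ generated by $\gamma=\operatorname{diag}(e^{2\pi\sqrt{-1}\,w_j/w_0})$ acts freely on $\C^k\setminus\{0\}$. Groups of type $\mathcal I$ are of this form. They satisfy further arithmetic conditions, which we will not need.

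The non-compact weighted projective space is
\[
Z=\{(t,\eta)\in\C\times(\C^k\setminus\{0\})\}/\C^*,\qquad \lambda(t,\eta)=(\lambda^{-w_0}t,\lambda^{w_1}\eta_1,\dots,\lambda^{w_k}\eta_k).
\]
The slices $\{\eta_j=1\}$ are its uniformizing charts. The blow-down map $\beta:Z\to\C^k/\Gamma$ sends $[t,\eta]$ to
\[
z=t\cdot\eta:=(t^{w_1/w_0}\eta_1,\dots,t^{w_k/w_0}\eta_k),
\]
computed with any one choice of $t^{1/w_0}$. It is biholomorphic away from $\{t=0\}$.

\begin{definition}\label{wbu}
Let $X$ be a compact connected complex orbifold of dimension $n$, and let $Y$ be a union of components of its singular set. A map $\pi:\hX\to X$ is a weighted blow-up along $Y$ if it is an isomorphism over $X\setminus Y$, and each point of $Y$ has a chart $(y,z)$, with values in $\C^{n-k}\times\C^k/\Gamma$, over which $\pi$ is $\mathrm{id}\times\beta$. We call such charts adapted. The exceptional divisor is $E=\{t=0\}$.
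\end{definition}

The integer $k\geq 3$ and the weights may depend on the component of $Y$. We suppress this in the notation.

The \emph{weight} of a monomial $z^\alpha$ is $\sum w_j\alpha_j$. A $k\times k$ matrix $A$ is \emph{admissible} if $A_{ji}=0$ unless $w_i\in w_j+w_0\N$.

\begin{lemma}\label{charts}
\begin{enumerate}
\item If $(y,z)$ and $(y',z')$ are adapted charts at a point of $Y$, then every monomial in the expansion of $z'_j$ in powers of $z$ has weight in $w_j+w_0\N$.
\item The invertible admissible matrices form a group, which acts on $Z$ by $[t,\eta]\mapsto[t,A_t\eta]$, where $(A_t)_{ji}=t^{(w_i-w_j)/w_0}A_{ji}$. A unitary admissible matrix only mixes coordinates of equal weight.
\item Every $\Gamma$-invariant positive Hermitian form on $\C^k$ equals $|Az|^2$ for an admissible $A$ depending smoothly on the form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The change of chart normalizes $\Gamma$. So $z'_j$ is an eigenfunction of $\gamma$, and the weights of its monomials are congruent modulo $w_0$. An invariant holomorphic function vanishes along $E$ to order $1/w_0$ times the least weight of its monomials. Computing the order of $(z_j')^{w_0}$ in both charts shows that the least weight in $z_j'$ is $w_j$.

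(2) The admissible matrices form a finite-dimensional algebra containing the identity. The matrix $A_t$ is polynomial in $t$, has the same determinant as $A$, and satisfies $A(t\cdot\eta)=t\cdot A_t\eta$. If $A$ is unitary, then $A^*=A^{-1}$ is admissible too, so $A_{ji}\ne0$ forces $w_i=w_j$.

(3) Order the weights so that $w_1\ge\dots\ge w_k$. By Gram--Schmidt, the form is $|Az|^2$ for a unique lower triangular $A$ with positive diagonal, and $A$ depends smoothly on the form. By uniqueness $A$ commutes with $\gamma$, so it is admissible.
\end{proof}

A smooth function on the orbifold $X$, such as $|z|^2$, need not lift to a smooth function on $\hX$. We call a function near a point of $Y$ \emph{regular} if it is a smooth function of finitely many $\Gamma$-invariant holomorphic functions. Regular functions do lift smoothly.

\section{Constant scalar curvature K\"ahler metrics}

For a K\"ahler metric $\omega$, put $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $S(\omega)=-\Delta\log\det(g_{i\bar j})$. Write
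\[
S(\omega+\ddb u)=S(\omega)+L_\omega u+Q_\omega(u),\qquad L_\omega u=-\Delta^2u-R^{\bar ji}\partial_i\partial_{\bar j}u,
\]
where $L_\omega$ is the linearization. If $S(\omega)$ is constant, then $L_\omega=-\D^*\D$ with $\D u=\bar\partial\nabla^{1,0}u$; see \cite[\S4.1]{Sze}. In that case, if $L_\omega v=0$ and $\chi$ has compact support, then
\begin{equation}\label{energy}
\int|\D(\chi v)|^2=-\int\chi v\,[L_\omega,\chi]v .
\end{equation}
We call a compact cscK orbifold \emph{nondegenerate} if the only real solutions of $\D u=0$ are the constants. This holds if there is no non-zero holomorphic vector field. Local elliptic estimates on an orbifold are always applied in uniformizing charts.

The model for the gluing is the following metric. Appendix \ref{app} contains a direct proof.

\begin{theorem}[Apostolov--Rollin \cite{AR}]\label{ALE}
There is a smooth function $H=|z|^2+f(z)$ on $\C^k\setminus\{0\}$ with the following properties.
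\begin{enumerate}
\item $f$ is invariant under unitary admissible matrices, and in particular under $\Gamma$.
\item $|\nabla^jf|\le C_j|z|^{4-2k-j}$ for $|z|\ge1$ and all $j\ge0$.
\item $H(t\cdot\eta)-\frac1{2\pi}\log|t|^2$ extends smoothly across $t=0$, and $\ddb H$ extends to a scalar-flat K\"ahler metric $\omega_Z$ on $Z$.
\end{enumerate}
\end{theorem}

We write $M=\C^{n-k}\times Z$, with the product metric $\omega_M=\ddb(|y|^2+H)$. We write $\omega_{\mathrm{Euc}}=\ddb(|y|^2+|z|^2)$ for the flat metric on $\C^n$.

\section{Gluing technique}

From now on $(X,\omega_X)$ is a nondegenerate compact cscK orbifold, and $\pi:\hX\to X$ is as in Definition \ref{wbu}.

Cover $Y$ by finitely many adapted charts $U_a$ on which $\omega_X=\ddb\phi_a$, with $\phi_a$ invariant under $\Gamma$. No non-zero linear form in $z$ is invariant. Hence Taylor's formula in $z$ and Lemma \ref{charts}(3) give
\[
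\phi_a=P_a+|\zeta_a|^2+R_a,\qquad P_a=\phi_a(y,0)+\operatorname{Re}\sum p_{ij}(y)z_iz_j,\qquad \zeta_a=A_a(y)z,\qquad R_a=O(|z|^3),
\]
with $A_a(y)$ admissible. Only invariant monomials $z_iz_j$ occur in $P_a$, so $P_a$ is regular. Invariance also makes the $y$ and $z$ directions orthogonal along $Y$. The quadratic part of $|\zeta_a|^2$ at a point of $Y$ is therefore the squared length of the normal component of a vector, and it does not depend on $a$.

Choose smooth functions $\chi_a\ge0$, compactly supported in $U_a$ and regular near $Y$, such that $\sum\chi_a\le1$ with equality near $Y$. They can be made from bump functions of $(y,z_1^{w_0},\dots,z_k^{w_0})$. Fix a smooth function $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On $X\setminus Y=\hX\setminus E$ define
\begin{equation}\label{glue}
\omega_\eps=\omega_X+\ddb\psi_\eps,\qquad
\psi_\eps=\sum_a\chi_a\Big(\eps^2f(\zeta_a/\eps)-\theta(|\zeta_a|/\eps)R_a\Big).
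\end{equation}
The last term removes the part of $\phi_a$ that may fail to be smooth on $\hX$.

Define $d\geq0$ by $d^2=\sum\chi_a|\zeta_a|^2+1-\sum\chi_a$. It is comparable to the distance from $Y$.

To magnify $X$ near $Y$, fix compact sets $Y_b\subset Y\cap U_b$ whose interiors cover $Y$. For $q\in Y_b$ and $r>0$ put, in the chart $U_b$,
\[
\sigma_{q,r}(y,z)=\big(q+rB(q)^{-1}y,\ rA_b(q)^{-1}z\big).
\]
Here $B(q)$ depends smoothly on $q$, and $|B(q)y|^2$ is the metric on $T_qY$. Then
\begin{equation}\label{flat}
r^{-2}\sigma_{q,r}^*\omega_X\to\omega_{\mathrm{Euc}},\qquad r^{-2}\sigma_{q,r}^*d^2\to|z|^2\qquad\text{in }C^\infty_{\rm loc}(\C^n)\text{ as }r\to0,
\end{equation}
uniformly in $q$. By Lemma \ref{charts}(2), for small $r$ the map $\sigma_{q,r}$ lifts to a holomorphic embedding of any given bounded open subset of $M$ into $\hX$, preserving $t$.

\begin{proposition}\label{approx}
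For small $\eps$, the form $\omega_\eps$ extends to a K\"ahler metric on $\hX$ in the class $\pi^*[\omega_X]-\eps^2[E]$. Moreover:
\begin{enumerate}
\item[(a)] $|\nabla^j(\omega_\eps-\omega_X)|\le C_j\eps^4d^{-4-j}$ on $\{d\ge C\eps\}$, measured with $\omega_X$;
\item[(b)] $\eps^{-2}\sigma_{q,\eps}^*\omega_\eps\to\omega_M$ in $C^\infty_{\rm loc}(M)$ as $\eps\to0$, uniformly in $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the support of $\chi_a$, the functions $|\zeta_a|$ and $d$ are comparable. So on $\{d\ge C\eps\}$ the terms containing $\theta$ vanish, and Theorem \ref{ALE}(2) gives $|\nabla^j\psi_\eps|\le C_j\eps^{2k-2}d^{4-2k-j}$. Since $2k-2\ge4$, this proves (a).

For (b), let $q$ vary near a point of $Y_b$. Only the charts $U_a$ containing that point matter. Write $\sigma=\sigma_{q,\eps}$. Call a function of $(\eps,q,y,t,\eta)$ \emph{tame} if it is smooth up to $\eps=0$, including at $t=0$.

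Suppose that $g(y,z)$ is holomorphic and that its monomials have weights in $l+w_0\N$. Then $g(y,t\cdot\eta)=t^{l/w_0}\tilde g(y,t,\eta)$, where $\tilde g$ is holomorphic, and $\tilde g(y,t,0)=0$ if $l>0$. Thus
\[
\sigma^*g=t^{l/w_0}\,\tilde g\big(q+\eps B(q)^{-1}y,\ t,\ \eps (A_b(q)^{-1})_t\eta\big).
\]
Taking $l=0$ shows that regular functions pull back to tame functions. Now take for $g$ the coordinate $z_j$ of the chart $U_a$, with $l=w_j$, as Lemma \ref{charts}(1) allows. The matrix $A_a$ is admissible and has regular entries, so we find
\[
\eps^{-1}\sigma^*\zeta_a=t\cdot\eta_a\qquad\text{with $\eta_a$ tame.}
\]
At $\eps=0$ the left side is $Kz$ for an admissible matrix $K$. This matrix is unitary, because $|\zeta_a|^2$ and $|\zeta_b|^2$ have the same quadratic part. Hence $\eta_a=K\eta\ne0$ at $\eps=0$, and $f(Kz)=f(z)$.

Near $Y$ we have
\[
\phi_b+\psi_\eps=\sum_a\chi_a\Big[(\phi_b-\phi_a+P_a)+\eps^2H(\zeta_a/\eps)+\big(1-\theta(|\zeta_a|/\eps)\big)R_a\Big].
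\]
Pull the three terms in the bracket back by $\sigma$.
\begin{itemize}
\item The first becomes tame. Indeed, $\phi_b-\phi_a$ is the real part of an invariant holomorphic function, so the term is regular.
\item The second becomes $\frac{\eps^2}{2\pi}\log|t|^2$ plus a tame function, by Theorem \ref{ALE}(3).
\item The third becomes tame, since it vanishes near $t=0$.
\end{itemize}
Let $h_q$ be the pluriharmonic part of the second-order Taylor polynomial of $\phi_b$ at $q$. It is regular and depends smoothly on $q$. The logarithms cancel in
\[
W=\sigma^*(\phi_b+\psi_\eps-h_q)-\eps^2\big(|y|^2+H(z)\big),
\]
so $W$ is tame. At each point with $t\ne0$ we have
\[
\sigma^*(\phi_b-h_q)=\eps^2(|y|^2+|z|^2)+O(\eps^3),\qquad \sigma^*\psi_\eps=\eps^2f(z)+O(\eps^3).
\]
Thus $W$ vanishes to third order at $\eps=0$ where $t\neq0$, and by continuity everywhere. So $\eps^{-3}W$ is tame. Applying $\ddb$ shows that $\omega_\eps$ extends smoothly across $E$ and that (b) holds.

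By (a), $\omega_\eps$ is positive on $\{d\ge R\eps\}$ for some fixed large $R$. By (b), it is positive on $\{d\le R\eps\}$ when $\eps$ is small. Finally, $\phi_b+\psi_\eps-\frac{\eps^2}{2\pi}\log|t|^2$ is smooth near $E$. The Poincar\'e--Lelong formula therefore gives $\pi^*\omega_X+\ddb\psi_\eps=\omega_\eps+\eps^2[E]$ as currents, which identifies the class.
\end{proof}

\section{Linear analysis}

Fix a smooth non-decreasing function $\varrho$ with $\varrho(s)=1$ for $s\le1$ and $\varrho(s)=s$ for $s\ge2$. The weight $\rho=\eps\varrho(d/\eps)$ is smooth on $\hX$, and $\rho\geq\eps$.

Let $\eps_i\to0$ and $x_i\in\hX$. After passing to a subsequence, we are in one of the following three cases. In the last two, $x_i$ lies over a fixed chart $U_b$ and has $y$-coordinate $q_i\in Y_b$, and we put $\sigma_i=\sigma_{q_i,r_i}$.
\begin{enumerate}
\item[(I)] $x_i$ converges in $X\setminus Y$. Put $r_i=1$ and $\sigma_i=\mathrm{id}$.
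\item[(II)] $d(x_i)\to0$ and $d(x_i)/\eps_i\to\infty$. Put $r_i=d(x_i)$.
\item[(III)] $d(x_i)/\eps_i$ is bounded. Put $r_i=\eps_i$.
\end{enumerate}
By Proposition \ref{approx} and \eqref{flat}, the pair $(r_i^{-2}\sigma_i^*\omega_{\eps_i},\,r_i^{-1}\sigma_i^*\rho)$ converges in $C^\infty_{\rm loc}$. The limits in the three cases are
\[
(\omega_X,d)\ \text{ on }X\setminus Y,\qquad(\omega_{\mathrm{Euc}},|z|)\ \text{ on }\C^n\setminus\{z=0\},\qquad(\omega_M,\varrho(|z|))\ \text{ on }M.
\]
In each case the points $x_i$ have preimages under $\sigma_i$ in a fixed compact subset of the limit space.

It follows that, for small $\eps$, every $x\in\hX$ has a holomorphic uniformizing chart of definite size around it in which $\rho(x)^{-2}\omega_\eps$ and $\rho/\rho(x)$ are uniformly positive and uniformly bounded in $C^6$. Otherwise a sequence of counterexamples would contradict the convergence above. We call these the \emph{rescaled charts}.

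Fix $\alpha\in(0,1)$ and let $\|u\|_{j,\delta}$ be the $C^{j,\alpha}$ norm of $\rho^{-\delta}u$ for the metric $\rho^{-2}\omega_\eps$. For $j\le4$, it is uniformly equivalent to the supremum over $x$ of $\rho(x)^{-\delta}$ times the $C^{j,\alpha}$ norm of $u$ in the rescaled chart at $x$.

Fix $x_0\in X\setminus Y$, and put
\[
\tL_\eps u=L_{\omega_\eps}u-u(x_0).
\]
The Schauder estimates in the rescaled charts give, with $C$ independent of $\eps$,
\begin{equation}\label{schauder}
\|u\|_{4,-1}\le C\big(\|\tL_\eps u\|_{0,-5}+\sup\rho|u|\big).
\end{equation}
To remove the last term we need two lemmas.

\begin{lemma}\label{remove}
Suppose that $|v|\le C/d$ and $L_{\omega_X}v=c$ on $X\setminus Y$, for a constant $c$. Then $v$ extends to a smooth solution on $X$. The same holds for $\omega_{\mathrm{Euc}}$ on $\C^n$, with $d=|z|$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a test function, and test the equation against $(1-\theta(d/r))\varphi$. Since $Y$ has real codimension $2k$,
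\[
\Big|\int v\,L\big(\theta(d/r)\varphi\big)\Big|\le Cr^{-4}\,r^{2k-1}\to0\qquad\text{as }r\to0 .
\]
So the equation holds across $Y$ in the sense of distributions, and elliptic regularity applies.
\end{proof}

\begin{lemma}\label{liouville}
If $L_{\omega_M}v=0$ on $M$ and $|v|\le C/\varrho(|z|)$, then $v=0$.
\end{lemma}

\begin{proof}
We first show that $v$ does not depend on $y$. For large $R$, let $B_R=\{|y|<R,\ |z|<R\}$ and $\chi=\theta(|y|/R)\theta(|z|/R)$. The commutator $[L_{\omega_M},\chi]$ has order three, and its coefficients are $O(1/R)$. The derivatives $\partial_{\bar y_i}\partial_{\bar y_j}(\chi v)$ are among the components of $\D(\chi v)$. Integration by parts gives $\int\sum|\partial_{\bar y_i}\partial_{\bar y_j}(\chi v)|^2=\int|\Delta_y(\chi v)|^2$. Hence, by \eqref{energy},
\[
\int_{B_R}|\Delta_yv|^2\le\int|\D(\chi v)|^2\le\frac CR\|v\|^2_{H^3(B_{2R})}\le\frac CR\int_{B_{3R}}v^2 .
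\]
The last step sums the interior elliptic estimate over balls of a fixed size. Its constant is uniform because $M$ has bounded geometry.

This inequality holds for every solution of $L_{\omega_M}v=0$, and $\Delta_y$ commutes with $L_{\omega_M}$. Iterating,
\[
\int_{B_R}|\Delta_y^jv|^2\le C_jR^{-j}\int_{B_{3^jR}}v^2\le C'_jR^{2n-j}.
\]
Taking $j=2n+1$ and letting $R\to\infty$ gives $\Delta_y^jv=0$. A tempered polyharmonic function on Euclidean space is a polynomial. Since $v$ is bounded, it is constant in $y$.

Thus $v$ is a function on $Z$ with $L_{\omega_Z}v=0$. Interior estimates on annuli give $\nabla^jv=O(|z|^{-1-j})$. Regard $\tilde v=(1-\theta(|z|))v$ as a function on $\C^k$. By Theorem \ref{ALE}(2),
\[
\Delta_{\mathrm{Euc}}^2\tilde v=O\big((1+|z|)^{-2k-3}\big).
\]
The convolution of this function with the fundamental solution, a multiple of $|z|^{4-2k}$, is $O(|z|^{4-2k})$. It differs from $\tilde v$ by a biharmonic function that tends to zero, so it equals $\tilde v$. Hence $\nabla^jv=O(|z|^{4-2k-j})$, again by interior estimates.

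Now \eqref{energy} on $Z$, with $\chi=\theta(|z|/R)$, gives
\[
\int_Z|\D(\chi v)|^2=O\big(R^{2(4-2k)-4+2k}\big)=O(R^{4-2k})\to0.
\]
So $\nabla^{1,0}v$ is holomorphic. Its lift to $\C^k\setminus\{0\}$ extends to $\C^k$ by Hartogs' theorem and tends to zero at infinity, so it vanishes. Therefore $v$ is constant, and hence zero.
\end{proof}

\begin{proposition}\label{inverse}
For small $\eps$, the operator $\tL_\eps:C^{4,\alpha}(\hX)\to C^{0,\alpha}(\hX)$ is invertible, and $\|u\|_{4,-1}\le C\|\tL_\eps u\|_{0,-5}$ with $C$ independent of $\eps$.
\end{proposition}

\begin{proof}
The operator is a compact perturbation of the invertible operator $-\Delta^2-1$. It therefore has index zero, and it suffices to prove the estimate.

If the estimate fails, there are $\eps_i\to0$ and $u_i$ with $\|u_i\|_{4,-1}=1$ and $\|\tL_{\eps_i}u_i\|_{0,-5}\to0$. By \eqref{schauder}, there are points $x_i$ at which $\rho|u_i|\ge c>0$. Pass to a subsequence as above. By the Arzel\`a--Ascoli theorem, we may assume that $v_i=r_i\sigma_i^*u_i$ converges in $C^4_{\rm loc}$ to a function $v\not\equiv0$ on the limit space. The function $|v|$ is bounded by a constant divided by the limit weight. The linearized operator of $r_i^{-2}\sigma_i^*\omega_{\eps_i}$ sends $v_i$ to $r_i^5u_i(x_0)+o(1)$, locally uniformly, and $u_i(x_0)$ is bounded.

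In case (I) we get $L_{\omega_X}v=v(x_0)$, which holds on all of $X$ by Lemma \ref{remove}. Integrating over $X$ gives $v(x_0)=0$. Then $\int|\D v|^2=0$, so $v$ is constant by nondegeneracy, and $v=0$.

In case (II), Lemma \ref{remove} shows that $v$ is biharmonic on $\C^n$. It is tempered, and hence a polynomial. The bound $|v|\le C/|z|$ forces $v=0$.

In case (III), $v=0$ by Lemma \ref{liouville}. In every case we have a contradiction.
\end{proof}

\section{Nonlinear analysis and the main theorem}

Put $e_\eps=S(\omega_\eps)-S(\omega_X)$, where $S(\omega_X)$ is a constant, and write $Q_\eps=Q_{\omega_\eps}$. We will solve
\begin{equation}\label{eqn}
S(\omega_\eps+\ddb u)=S(\omega_X)+u(x_0),\qquad\text{that is,}\qquad \tL_\eps u=-e_\eps-Q_\eps(u).
\end{equation}

\begin{lemma}\label{error}
$\|e_\eps\|_{0,-5}=o(\eps^3)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix a large $R$, and let $x\in\hX$ and $r=\rho(x)$. In the rescaled chart at $x$ we must bound $r^5\|e_\eps\|_{C^{0,\alpha}}$.

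Suppose that $d(x)\ge R\eps$. By Proposition \ref{approx}(a), the metrics $r^{-2}\omega_\eps$ and $r^{-2}\omega_X$ differ by $O(\eps^4r^{-4})$ in $C^3$. Their scalar curvatures differ by $r^2e_\eps$. So
\[
r^5\|e_\eps\|_{C^{0,\alpha}}\le C\eps^4/r\le C\eps^3/R,
\]
with $C$ independent of $R$.

Suppose that $d(x)\le R\eps$. Since $\omega_M$ is scalar-flat, Proposition \ref{approx}(b) shows that $\eps^2\|e_\eps\|_{C^{0,\alpha}}\to0$, uniformly in such $x$. As $r\le R\eps$, we get $r^5\|e_\eps\|_{C^{0,\alpha}}=o(\eps^3)$.

Thus $\limsup_{\eps\to0}\eps^{-3}\|e_\eps\|_{0,-5}\le C/R$ for every large $R$.
\end{proof}

\begin{lemma}\label{quad}
There are constants $c_0,C>0$, independent of $\eps$, with the following property. If $c\le c_0$ and $\|u\|_{4,-1},\|v\|_{4,-1}\le c\,\eps^3$, then $\omega_\eps+\ddb u$ is positive and
\[
\|Q_\eps(u)-Q_\eps(v)\|_{0,-5}\le Cc\,\|u-v\|_{4,-1}.
\]
\end{lemma}

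\begin{proof}
Work in the rescaled chart at $x$, with $r=\rho(x)\ge\eps$ and $\omega=r^{-2}\omega_\eps$. We have $Q_\eps(u)=r^{-2}Q_\omega(r^{-2}u)$ and
\[
\|r^{-2}u\|_{C^{4,\alpha}}\le Cr^{-3}\|u\|_{4,-1}\le Cc,
\]
which gives positivity for small $c_0$. Scalar curvature is a smooth function of the metric coefficients and their first two derivatives. So $Q_\omega$ is a smooth map from a fixed small ball of $C^{4,\alpha}$ to $C^{0,\alpha}$, with uniformly bounded second derivative, and its derivative vanishes at $0$. By the mean value inequality,
\[
\|Q_\eps(u)-Q_\eps(v)\|_{C^{0,\alpha}}\le r^{-2}\cdot Cc\cdot r^{-3}\|u-v\|_{4,-1}.\qedhere
\]
\end{proof}

The following statement contains Theorem \ref{B}.

\begin{theorem}\label{main}
Let $(X,\omega_X)$ be a nondegenerate compact cscK orbifold, and let $\pi:\hX\to X$ be a weighted blow-up as in Definition \ref{wbu}. Then, for all small $\eps>0$, the class $\pi^*[\omega_X]-\eps^2[E]$ contains a nondegenerate cscK metric.
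\end{theorem}

\begin{proof}
Put $\mathcal N(u)=-\tL_\eps^{-1}\big(e_\eps+Q_\eps(u)\big)$. By Proposition \ref{inverse} and Lemma \ref{quad}, we can fix $c>0$, independent of $\eps$, so that $\mathcal N$ is $\frac12$-Lipschitz on the ball $\{\|u\|_{4,-1}\le c\,\eps^3\}$. By Lemma \ref{error}, $\|\mathcal N(0)\|_{4,-1}\le\frac12c\,\eps^3$ for small $\eps$. So $\mathcal N$ maps the ball to itself and has a fixed point $u$. This function solves \eqref{eqn}, and it is smooth by elliptic regularity. Thus $\widetilde\omega=\omega_\eps+\ddb u$ is a cscK metric in the required class.

The derivative of $\mathcal N$ at $u$ has norm at most $\frac12$. Hence the operator $\tL_\eps(\mathrm{id}-D\mathcal N(u))$, which is $v\mapsto L_{\widetilde\omega}v-v(x_0)$, is injective. If $\D v=0$ for $\widetilde\omega$, then $v-v(x_0)$ lies in its kernel, so $v$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
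For weights of type $\mathcal I$, the space $Z$ has only isolated singularities, again of type $\mathcal I$. So every centre in the sequence has codimension $k>2$. Theorem \ref{main} preserves nondegeneracy, and can therefore be applied to each blow-up in turn.
\end{proof}

\appendix
\section{The Apostolov--Rollin metric}\label{app}

We prove Theorem \ref{ALE} by writing the ansatz of \cite{AR} in terms of a K\"ahler potential. For $\xi>0$ put
\[
\lambda_j=\xi+\frac1{w_j},\qquad p=\prod_{j=1}^k\lambda_j,\qquad F=p-p(0)+\big(w_0p(0)-p'(0)\big)\xi,\qquad\mu=1-\frac pF .
\]
The polynomial $F$ has non-negative coefficients, $F(0)=0$, $F'(0)=w_0p(0)$, and $F-p$ is affine. So $\mu<1$, $\mu=O(\xi^{1-k})$ at infinity, and $\mu+1/(w_0\xi)$ is smooth at $0$. Define
\[
c_j(\xi)=\exp\Big(-\int_\xi^\infty\frac{\mu}{\lambda_j}\Big),\qquad G(\xi)=\int_\xi^\infty\mu .
\]
Then $e_j=\xi^{w_j/w_0}c_j$ and $G-\frac1{w_0}\log\xi$ are smooth up to $\xi=0$, and $e_j(0)>0$.

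The function $c_j/\lambda_j$ has logarithmic derivative $(\mu-1)/\lambda_j<0$, and it decreases from $\infty$ to $0$. So for $z\ne0$ the equation
\begin{equation}\label{xi}
\sum_j x_j/\lambda_j=1,\qquad x_j=c_j(\xi)|z_j|^2,
\end{equation}
defines a smooth function $\xi(z)>0$. Set $H=\sum x_j+G(\xi)$. It depends only on the sums of the $|z_j|^2$ over indices of equal weight. This proves (1).

\emph{Positivity.} Work first on $(\C^*)^k$, with $s_j=\log|z_j|^2$ and $N=\sum x_j/\lambda_j^2$. By \eqref{xi}, the $\xi$-derivative of $\sum c_j|z_j|^2+G$ vanishes, so $\partial H/\partial s_j=x_j$. Differentiating \eqref{xi} gives
\[
\frac{\partial\xi}{\partial s_j}=\frac{x_j}{(1-\mu)N\lambda_j},\qquad
\frac{\partial^2H}{\partial s_i\partial s_j}=x_i\delta_{ij}+\frac{\mu}{(1-\mu)N}\,\frac{x_ix_j}{\lambda_i\lambda_j}.
\]
Relative to $\operatorname{diag}(x_j)$, this Hessian has the eigenvalue $1$ with multiplicity $k-1$, and the eigenvalue $1/(1-\mu)=F/p$. So $\ddb H>0$, and
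\[
\det(\partial_{z_i}\partial_{\bar z_j}H)=\frac Fp\prod c_j=:e^{\kappa(\xi)} .
\]
By continuity, the formula for the determinant holds on all of $\C^k\setminus\{0\}$, and hence so does positivity.

\emph{Scalar curvature.} We have $\kappa'=(F'-p')/F$, where $F'-p'$ is a constant. Using the $x_j$ as coordinates,
\[
-S=\Delta\kappa=\sum_j\frac{\partial}{\partial x_j}\frac{\partial\kappa}{\partial s_j}=(F'-p')\operatorname{div}V,\qquad V=\frac1{pN}\sum_j\frac{x_j}{\lambda_j}\frac{\partial}{\partial x_j}.
\]
Put $\nu_j=x_j/\lambda_j$, so that $\sum\nu_j=1$. In the coordinates $(\nu_1,\dots,\nu_{k-1},\xi)$,
\[
V=\frac1{pN}\,\partial_\xi,\qquad dx_1\wedge\dots\wedge dx_k=pN\,d\nu_1\wedge\dots\wedge d\nu_{k-1}\wedge d\xi .
\]
Hence $\operatorname{div}V=0$ and $S=0$.

\emph{Behaviour at $t=0$.} Substitute $z=t\cdot\eta$ and $\xi=|t|^2\tau$, so that $x_j=\tau^{-w_j/w_0}e_j(|t|^2\tau)|\eta_j|^2$. At $t=0$, equation \eqref{xi} has a unique root $\tau>0$, and this root is simple. By the implicit function theorem, $\tau$ is smooth and positive across $t=0$. So $H-\frac1{w_0}\log|t|^2$ is smooth, and $\ddb H$ extends to a smooth semipositive form on $Z$.

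Let $|w|=\sum_{j\ge1} w_j$. On a slice $\{\eta_j=1\}$, the Jacobian of $\beta$ is a non-zero constant times $t^{|w|/w_0-1}$. On the other hand, $e^\kappa$ is $|t|^{2-2|w|/w_0}$ times a smooth positive function. So the extended form has non-zero determinant, and it is a K\"ahler metric.

\emph{Behaviour at infinity.} The functions $c_j-1=O(\xi^{1-k})$ and $G=O(\xi^{2-k})$ are analytic in $1/\xi$ near $0$. Substitute $\xi=|z|^2\tau$ in \eqref{xi}. The implicit function theorem at $\tau=1$ shows that $\tau$ is a smooth function of $(|z|^{-2},z/|z|)$ up to $|z|^{-2}=0$. The same is then true of $|z|^{2k-4}f$, where $f=\sum(c_j-1)|z_j|^2+G$. This proves (2).

Finally, replacing $H(z)$ by $a^2H(z/a)$ with $a^2=w_0/2\pi$ gives the normalization in (3). \qed

\begin{thebibliography}{99}
\bibitem{AR} V. Apostolov and Y. Rollin, \emph{ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces}, Math. Ann. \textbf{367} (2017); arXiv:1510.02226.
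\bibitem{AP} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. \textbf{196} (2006), 179--228.
\bibitem{BJT} S. Boucksom, M. Jonsson and A. Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.
\bibitem{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.
\bibitem{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): Existence results}, J. Amer. Math. Soc. \textbf{34} (2021), 937--1009.
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Optimal bounds for ancient caloric functions}, Duke Math. J. \textbf{170} (2021); arXiv:1902.01736.
\bibitem{MY} Z. Miao and B. Yang, \emph{Scalar curvature of blow-ups of compact K\"ahler manifolds along complex submanifolds}, arXiv:2608.22410.
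\bibitem{Naj} M. Najafpour, \emph{Constant scalar curvature K\"ahler metrics on resolutions of an orbifold singularity of depth 1}, arXiv:2411.02823.
\bibitem{SS} R. Seyyedali and G. Sz\'ekelyhidi, \emph{Extremal metrics on blowups along submanifolds}, J. Differential Geom. \textbf{114} (2020); arXiv:1610.06865.
\bibitem{Sze} G. Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.
\end{thebibliography}

\end{document}
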